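\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Obs}[Theorem]{Observation}
\newtheorem{Con}[Theorem]{Conjecture}
\newtheorem{Q}[Theorem]{Question}
\newtheorem{Def}[Theorem]{Definition}
\DeclareMathOperator{\Lf}{Leaf}
\newcommand{\Z}{\mathbb{Z}}

\title{Common cards of trees and connected non-trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cards of a graph are its unlabeled vertex-deleted subgraphs. Bowler, Brown and Fenner [Journal of Graph Theory, 2010] conjectured that for $n\ge 44$ a tree and a connected non-tree on $n$ vertices have fewer than $\lfloor\frac25(n+1)\rfloor$ common cards, unless they belong to one explicit family of pairs. Zwaneveld [Journal of Graph Theory, 2025] proved the upper bound $\lfloor\frac n2\rfloor+1$ for $n\ge5000$.

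We prove the conjecture for every $n\ge44$, in a stronger form: every pair outside the exceptional family has at most $\frac{n+7}{3}$ common cards. This bound is attained whenever $n\equiv2\pmod 3$. It follows that for $n\ge 44$ any $\lfloor\frac n2\rfloor+2$ cards determine whether a graph is a tree, which settles a second conjecture of the same authors.
\end{abstract}

\section{Introduction}

All graphs are finite and simple. Deleting one vertex from a graph $G$ and forgetting the labels produces a \emph{card} of $G$, and the multiset of all cards is its \emph{deck}. We write $b(G,H)$ for the number of \emph{common cards} of $G$ and $H$, that is, the size of the multiset intersection of their decks. In this notation the central problem of the subject reads as follows.

\begin{Con}[The Reconstruction Conjecture; Kelly \cite{Kelly}, Ulam \cite{Ulam}]
Non-isomorphic graphs $G$ and $H$ on $n\ge3$ vertices satisfy $b(G,H)<n$.
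\end{Con}

Kelly \cite{Kelly} settled the case of trees. In general there is little room to spare, as Ivanov \cite{Ivanov} recently constructed non-isomorphic graphs that share an arbitrarily large fraction of their cards. Individual properties, however, can often be recognized from far fewer cards. The model result concerns connectivity.

\begin{Theorem}[Myrvold \cite{Myrvold}; see also \cite{BBFM}]\label{thm:myrvold}
A connected graph and a disconnected graph on $n$ vertices have at most $\lfloor\frac n2\rfloor+1$ common cards.
\end{Theorem}

Equality holds for infinitely many pairs in which the connected graph is a tree. To learn how many cards are needed to recognize a tree, it remains to compare a tree with a connected non-tree. A connected graph is a \emph{caterpillar} if its non-leaves induce a path, and a \emph{sunshine graph} if they induce a cycle. Francalanza \cite{Francalanza} studied the common cards of such graphs, and Bowler, Brown and Fenner \cite[Theorem~3.6]{BBF} found the following family. Let $U_k$ be the cycle of length $3k$ with two leaves attached to every third vertex. Delete a vertex of degree $2$ from $U_k$ to get the caterpillar $T_k$, and delete a leaf from $U_k$ to get the sunshine graph $G_k$. These graphs have $n=5k-1$ vertices and $2k=\frac25(n+1)$ common cards. The example led to two conjectures.

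\begin{Con}[Bowler, Brown and Fenner \cite{BBF}]\label{con:pair}
Let $n\ge44$. If a tree $T$ and a connected non-tree $G$ on $n$ vertices satisfy $b(T,G)\ge\lfloor\frac25(n+1)\rfloor$, then $(T,G)$ is one of the pairs $(T_k,G_k)$.
\end{Con}

\begin{Con}[Bowler, Brown and Fenner \cite{BBF}]\label{con:rec}
For $n\ge44$, a tree and a non-tree on $n$ vertices never share $\lfloor\frac n2\rfloor+2$ cards.
\end{Con}

Brown \cite{Brown} proved the bound $\frac25(n+1)$, with its equality case, when $T$ is a caterpillar, $G$ is a sunshine graph and $n$ is large. Brown and Fenner \cite{BF} gave a second proof for such pairs with $n\ge62$, using supercards. For arbitrary trees and connected non-trees, Zwaneveld \cite{Zwaneveld} proved the bound $\lfloor\frac n2\rfloor+1$ for $n\ge5000$, which gives Conjecture~\ref{con:rec} in that range. She also sketched an improvement to $\frac n2-\frac{\sqrt n}{80}$ for larger $n$. To our knowledge, no general bound $cn$ with $c<\frac12$ was known.

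Our main result shows that the pairs $(T_k,G_k)$ are extremal, and that all other pairs fall short by a linear amount.

\begin{Theorem}\label{thm:main}
Let $T$ be a tree and $G$ a connected non-tree, both on $n\ge44$ vertices. Then
\[
b(T,G)\le\frac{n+7}{3},
\]
unless $n=5k-1$, $T\cong T_k$ and $G\cong G_k$, in which case $b(T,G)=\frac25(n+1)$.
\end{Theorem}

The bound $\frac{n+7}3$ is attained for every $n\ge 44$ with $n\equiv2\pmod3$.

\begin{Cor}\label{cor:conj}
Conjectures~\ref{con:pair} and~\ref{con:rec} are true. In particular, for $n\ge 44$ any $\lfloor\frac n2\rfloor+2$ cards of an $n$-vertex graph determine whether it is a tree.
\end{Cor}

Section~\ref{sec:overview} outlines the argument and Section~\ref{sec:proof} gives the details. In Section~\ref{sec:rec} we check the examples and deduce Corollary~\ref{cor:conj}.

\section{Proof overview}\label{sec:overview}

Suppose that $T$ and $G$ have $b>\frac{n+7}3$ common cards. Then $G$ is a cycle with a tree hanging from each vertex, and every common card is obtained by deleting a vertex of the cycle. We want to charge three vertices of $G$ to each common card, up to a total error of at most $7$.

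As in \cite{Zwaneveld}, the vertices carrying the largest hanging trees serve as landmarks. We use them in a different way. We fix a directed edge in the middle of $T$ whose tail looks like a landmark. Each common card places this edge somewhere on the cycle of $G$, and we call its position the \emph{slot} of the card. A slot almost determines its card, and a landmark is the tail of at most two slots. Many common cards therefore require many landmarks, which is impossible if the hanging trees are large.

The main obstacle is that two cards may share a slot. When this happens, $T$ is a spanning tree of $G$. A short Fourier argument shows that three shared slots make the cycle of $G$ periodic, and this limits the number of common cards. With at most two shared slots, the counting is sharp enough to show that $G$ is a sunshine graph with at most two leaves at each vertex.

In this last case we follow Brown and Fenner \cite{BF} in passing to a graph on $n+1$ vertices that has both $T$ and $G$ as cards. We show that it has many rotational symmetries and that its period has at most five vertices. Only $U_k$ survives.

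\section{Proof of main theorem}\label{sec:proof}

Throughout this section $n\ge44$, $T$ is a tree and $G$ is a connected non-tree on $n$ vertices, and $b(T,G)>\frac{n+7}3$. Put $b=\lceil\frac{n+8}3\rceil$, so that
\begin{equation}\label{eq:basic}
b\ge18\qquad\text{and}\qquad 3b-10\le n\le 3b-8 .
\end{equation}
We fix $b$ common cards. Thus we have a set $S$ of $b$ vertices of $G$, called \emph{used}, distinct vertices $v_w$ of $T$ for $w\in S$, and isomorphisms $\phi_w\colon G-w\to T-v_w$. We write $|H|$ for the number of vertices of a graph $H$.

\subsection{First observations}

A used vertex lies on every cycle of $G$. A graph with two cycles contains either two cycles with at most one common vertex, or three internally disjoint paths between two vertices. In both cases at most two vertices lie on all cycles. So, as noted in \cite{BF,Zwaneveld}, $G$ has a unique cycle $C$. Its length $L$ is at least $b$, since $S\subseteq V(C)$.

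The \emph{branch} $B_x$ of $x\in V(C)$ is the component of $G-E(C)$ containing $x$, rooted at $x$. The \emph{weight} of $x$ is $\omega(x)=|B_x|$. The weight of an arc of $C$ is the sum of the weights of its vertices. Let $s$ be the largest weight of a vertex. We call $x$ \emph{bare} if $\omega(x)=1$, \emph{light} if $\omega(x)\le2$, and a \emph{marker} if $\omega(x)=s$. As the total weight is $n<3b$, some used vertex is light.

A \emph{limb} of a tree is one of the two sides of an edge, rooted at its endpoint of that edge. Two limbs are nested, or disjoint, or together cover the tree. For $w\in S$ let $P_w=G-B_w$. Then $\phi_w(P_w)$ is a component of $T-v_w$, and the rest of $T$ is a limb $A_w$ with root $v_w$ and $\omega(w)$ vertices. We often identify $P_w$ with $T-A_w$ through $\phi_w$. Since $A_w-v_w\cong B_w-w$, the rooted trees $A_w$ and $B_w$ are isomorphic when $\omega(w)\le3$.

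A limb of $P_w$ cut off by an edge of $C$ is called an \emph{end}. It consists of the branches along an arc that starts next to $w$. An edge inside a branch cuts off fewer than $s$ vertices, which gives the following.

\begin{Obs}\label{obs:big}
Let $H$ be $P_w$ with $w\in S$, or $G-e$ with $e\in E(C)$. Every edge of $H$ with at least $s$ vertices on each side lies on $C$. In particular, $H$ does not have three disjoint limbs with at least $s$ vertices each.
\end{Obs}

Write $\Lf(H)$ for the number of leaves of $H$. Apart from the two endpoints of $C-w$, every leaf of $P_w$ is a leaf of $G$ outside $B_w$. Comparing $A_w$ with $B_w$, we obtain:

\begin{Obs}\label{obs:leaves}
If some used vertex is bare, then $\Lf(T)\le\Lf(G)+3$. If some used vertex has weight $2$ or $3$, then $\Lf(T)\le\Lf(G)+2$.
\end{Obs}

\begin{Lemma}\label{lem:window}
For a bare used vertex $w$ and $a\in\{2,3\}$, let $\nu_w(a)$ be the number of ends of $P_w$ with at most $a$ vertices. Then $|\nu_w(a)-\nu_{w'}(a)|\le1$ for all bare used vertices $w,w'$.
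\end{Lemma}

\begin{proof}
Count the limbs of $P_w=T-v_w$ with at most $a$ vertices. The edges outside $C$ contribute the same number for every bare $w$, so the count is $\nu_w(a)$ plus a constant. In $T$, these limbs correspond to the limbs other than $\{v_w\}$ with at most $a$ vertices, together with the limbs with $a+1$ vertices that contain $v_w$. There is at most one limb of the second kind.
\end{proof}

\subsection{Bounding the weight of the branches}

Put $h=\lfloor b/2\rfloor-1\ge8$ and fix a marker $z$. Choose a used vertex $w_0\ne z$ such that each of the two arcs of $C-z-w_0$ contains at least $h$ used vertices. The weights $\alpha,\beta$ of these arcs satisfy $\alpha,\beta\ge h$ and $\alpha+\beta\ge b-2$.

Let $y=\phi_{w_0}(z)$. Let $X'$ be the largest and $X$ the second largest component of $T-y$. Let $Y=T-X-X'$, rooted at $y$, and put $\mu=|Y|$. The two arcs lie in different components of $T-y$, and $Y$ contains either $B_z$, or $y$ together with one of the arcs and its branches. Hence
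\[
|X|\ge h\qquad\text{and}\qquad \mu\ge\min\{s,h+1\}.
\]
A limb containing $y$ contains $X$ or $X'$. So if $w\in S$ and $\omega(w)\le h$, then $y\notin A_w$, and we define $z_w=\phi_w^{-1}(y)$.

\begin{Lemma}\label{lem:four}
Let $x\in V(C)$ and $y'\in V(T)$. Let $W$ be the set of light used vertices $w\neq x$ with $\phi_w(x)=y'$. Then $|W|\le4$. If $y'=y$, then $\omega(x)\ge\mu-\omega(w)$ for all $w\in W$. If moreover $\omega(x)<\mu$, then $W$ has at most two vertices of each weight.
\end{Lemma}

\begin{proof}
For $w\in W$, let $\alpha_w,\beta_w\ge0$ be the weights of the arcs of $C-x-w$ that leave $x$ clockwise and anticlockwise. The components of $T-y'$ arise from those of $P_w-x$ by adding $A_w$ to one component, say of order $c_w$. We put $c_w=0$ if $A_w$ forms a new component. Consider the formal sum
\[
\Sigma=[\alpha_w]+[\beta_w]+[c_w+\omega(w)]-[c_w].
\]
Up to a multiple of $[0]$, it lists the orders of the components of $T-y'$ minus those of $B_x-x$. Its coefficients add up to $2$, so $\Sigma$ does not depend on $w$.

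Suppose that $\Sigma$ has no negative coefficient, say $\Sigma=[i]+[j]$. Then $c_w\in\{\alpha_w,\beta_w\}$, so one of $\alpha_w$ and $\alpha_w+\omega(w)$ lies in $\{i,j\}$. Each of these two numbers determines $w$, so $|W|\le4$. Deleting from $T$ the components of $T-y'$ of orders $i$ and $j$ (ignoring zeros) leaves $\omega(x)$ vertices. So $\omega(x)\ge\mu$ if $y'=y$.

Otherwise the negative term of $\Sigma$ determines $c_w$, and then $\omega(w)$ determines $\{\alpha_w,\beta_w\}$. So $W$ has at most two vertices of each weight. In this case $T-y'$ has components of orders $\alpha_w$ and $\beta_w$ (again ignoring zeros), and deleting them leaves $\omega(x)+\omega(w)$ vertices. This number is at least $\mu$ if $y'=y$.
\end{proof}

\begin{Prop}\label{prop:h}
We have $s\le h$.
\end{Prop}

\begin{proof}
Suppose that $s>h$, so that $\mu\ge h+1\ge9$.

\smallskip\noindent
\emph{Case 1: every component of $B_z-z$ has at most $\alpha+\beta-2$ vertices.}
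A limb of $T$ with root $y$ omits only one component of $T-y$. So it has at least $s+h$ vertices if that component avoids $B_z$, and at least $s-(\alpha+\beta-2)+\alpha+\beta=s+2$ vertices otherwise. Hence, for a light used vertex $w$, every limb of $P_w$ with root $z_w$ has at least $s$ vertices. This forces $z_w\in V(C)$, and Lemma~\ref{lem:four} gives $\omega(z_w)\ge\mu-2\ge7$.

In the sum
\[
n-3b=\sum_{x\in V(C)}\bigl(\omega(x)-3\cdot\mathbf 1_S(x)\bigr)
\]
only the light used vertices $w$ give negative terms. Group each of them with $z_w$. By Lemma~\ref{lem:four}, a group consists of a vertex $x$ and at most four light vertices. The light vertices contribute at least $-8$, at least $-6$ if $\omega(x)=\mu-1$, and at least $-2$ if $\omega(x)=\mu-2$. So every group contributes at least $\mu-11\ge h-10$. A group with fewer than five used vertices contributes at least $\mu-9\ge0$. There are at most $\lfloor b/5\rfloor$ other groups. Hence $n-3b$ is at least $-6$ if $b\le19$, at least $-4$ if $b\in\{20,21\}$, and at least $0$ if $b\ge22$. This contradicts \eqref{eq:basic}.

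\smallskip\noindent
\emph{Case 2: some component $Z$ of $B_z-z$ has at least $\alpha+\beta-1$ vertices.}
Then $|Z|\ge b-3\ge\frac{n-1}3$. For all but at most four light used vertices $w$, both arcs of $C-z-w$ have weight at least $2$. For such $w$, let $N_w$ be the limb of $T$ obtained by deleting the component of $T-\phi_w(z)$ that contains $\phi_w(Z)$. Its root is $\phi_w(z)$, and
\[
n-|Z|\ \ge\ |N_w|\ \ge\ n-|Z|-2\ \ge\ b-2\ >\ \tfrac n3 .
\]
A limb properly contained in $N_w$ misses the root and one of the two arcs with its branches, so it has at most $|N_w|-3$ vertices. Hence no $N_w$ properly contains another.

Suppose that three of these limbs have distinct roots. If one of them were disjoint from a second and covered $T$ with the third, then the third would contain the second. They are too large to be pairwise disjoint, so their complements are pairwise disjoint. These complements contain none of the three roots, yet they have at least $3|Z|\ge n-1$ vertices in total. This is impossible.

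So $\phi_w(z)$ takes at most two values, and by Lemma~\ref{lem:four} there are at most $4+2\cdot4=12$ light used vertices. Therefore $\alpha+\beta\ge3(b-2)-24$. As $s\ge\alpha+\beta$, we get $n\ge2(\alpha+\beta)+1\ge6b-59$, which contradicts \eqref{eq:basic}.
\end{proof}

\subsection{Slots}

From now on $s\le h$. Hence $\mu\ge s$, the vertex $z_w$ is defined for every $w\in S$, and $n\ge6s-4$ by \eqref{eq:basic}.

Call an edge of $T$ \emph{central} if it has at least $2s$ vertices on each side. Since $|A_w|\le s$, a central edge survives in every $P_w$ with at least $s$ vertices on each side. By Observation~\ref{obs:big}, $\phi_w^{-1}$ maps it to an edge of $C$.

\begin{Lemma}
The edge $f$ joining $y$ to $X'$ is central.
\end{Lemma}

\begin{proof}
One side of $f$ has $\mu+|X|\ge s+h\ge2s$ vertices. Let $w$ be a light used vertex. For every vertex $x$ of $P_w$, we can delete at most two components of $P_w-x$ so that at most $s$ vertices remain. Taking $x=z_w$ gives $\mu\le s+2$. So $|X'|\ge\frac12(n-s-2)\ge2s$, because $n\ge\max\{44,6s-4\}\ge5s+2$.
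\end{proof}

\begin{Def}
Direct $f$ from $y$ to $X'$. The \emph{slot} of $w\in S$ is the directed edge $\phi_w^{-1}(f)$ of $C$. The number of distinct slots is denoted by $\sigma$.
\end{Def}

The tail of the slot of $w$ is $z_w$. Each vertex of $C$ is the tail of at most two slots.

\begin{Lemma}\label{lem:shared}
A slot belongs to at most two used vertices. If it is shared by $w$ and $w'$, then exactly one of $v_w,v_{w'}$ lies in $X'$. Moreover, $ww'\in E(C)$, and some isomorphism $G-ww'\to T$ maps the slot to $f$.
\end{Lemma}

\begin{proof}
If $v_w\in X'$, then the end of $P_w$ behind the slot is isomorphic to $T-X'$. Its order is known, so the slot determines $w$. Likewise, if $v_{w'}\notin X'$, then the end of $P_{w'}$ ahead of the slot is isomorphic to $X'$, and the slot determines $w'$. If both occur, the two arcs leave the slot in opposite directions and have total weight $n$. So they partition $C$, and their last vertices are $w'$ and $w$. Joining the two isomorphisms along the slot gives $G-ww'\cong T$.
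\end{proof}

\begin{Lemma}\label{lem:two}
At most two markers are used.
\end{Lemma}

\begin{proof}
The limbs $A_w$ of the used markers have exactly $s$ vertices, so they are disjoint. Suppose that two of them lie on the same side of $f$. If some $v_w$ lay in neither, then these two limbs and the remainder of the other side of $f$ would be three disjoint limbs of $P_w$ with at least $s$ vertices each. This contradicts Observation~\ref{obs:big}. So every $v_w$ lies in one of the two limbs, and $b\le2s\le2h<b$, which is absurd.
\end{proof}

Call a used vertex $w$ \emph{inner} if $v_w\in Y$. As $v_w\ne y$, there are at most $\mu-1$ inner vertices.

\begin{Lemma}\label{lem:tails}
Let $w\in S$.
\begin{enumerate}
\item[(a)] If $w$ is inner, then $B_{z_w}\cong Y-A_w$, so $\omega(w)+\omega(z_w)=\mu$.
\item[(b)] If $v_w\in X'$, then $B_{z_w}\cong Y$ and $z_w$ is a marker.
\item[(c)] If $v_w\in X$, then $z_w$ is a marker or $\omega(w)+\omega(z_w)\ge9$.
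\end{enumerate}
In particular, the tail of a shared slot is a marker.
\end{Lemma}

\begin{proof}
The end of $P_w$ behind the slot is what remains of $T-X'$. We obtain $B_{z_w}$ from it by deleting at most one component at $y$, namely the one into which $C$ continues. If $v_w\notin X$, this component must be $X$, since $|X|\ge s$. With $\mu\geq s$, this gives (a) and (b). If $v_w\in X$, then $B_{z_w}$ contains either $Y$, or $y$ together with $X-A_w$. In the second case $\omega(z_w)\ge1+h-\omega(w)$. The last statement follows from (b) and Lemma~\ref{lem:shared}.
\end{proof}

\subsection{Bounding the number of shared slots}

\begin{Lemma}\label{lem:fourier}
If $s\le7$, then at most two slots are shared. Hence $\sigma\ge b-2$.
\end{Lemma}

\begin{proof}
Suppose that three slots are shared. Lemma~\ref{lem:shared} gives distinct edges $e_1,e_2,e_3$ of $C$ and isomorphisms $\psi_j\colon G-e_j\to T$ that map the three slots to $f$. We may assume that the first two slots point the same way around $C$.

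\smallskip\noindent
\emph{Step 1: a nontrivial rotation of $C$ preserves $\omega$.}
Going around $C$ in that direction, place its edges in $\Z_n$ so that the two edges at a vertex $x$ are $\omega(x)$ apart. Let $\chi$ be the indicator function of the set of positions, and let $p_j$ be the position of $e_j$. For $0<a<n$, the edges of $C$ cut off exactly $\chi(p_j+a)+\chi(p_j-a)$ limbs of order $a$ from $G-e_j$. The other edges cut off limbs whose orders do not depend on $j$. So $\chi(p_j+a)+\chi(p_j-a)$ is independent of $j$ for every $a\in\Z_n$.

For an $n$th root of unity $\zeta$, put $\hat\chi(\zeta)=\sum_a\chi(a)\zeta^a$. Multiplying by $\zeta^a$ and summing shows that the real part of $\zeta^{-p_j}\hat\chi(\zeta)$ is independent of $j$. A line meets a circle in at most two points. So if $\hat\chi(\zeta)\ne0$, then two of $\zeta^{p_1},\zeta^{p_2},\zeta^{p_3}$ coincide.

Let $d(a)=\chi(p_1+a)-\chi(p_2+a)$, so that $\hat d(\zeta)=(\zeta^{-p_1}-\zeta^{-p_2})\hat\chi(\zeta)$. This is nonzero only if $\zeta^{p_1-p_3}=1$ or $\zeta^{p_2-p_3}=1$. Two proper subgroups of a cyclic group of order $n$ cover at most $\frac{2n}3$ elements. So $\hat d$ has at least $\frac n3>12$ zeros.

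On the other hand, the edges of $T$ with at least $s$ vertices on each side form a path through $f$. By Observation~\ref{obs:big}, the maps $\psi_1^{-1}$ and $\psi_2^{-1}$ lay this path along $C$, and they do so in the same direction. For $s\le a\le n-s$, both $\chi(p_1+a)$ and $\chi(p_2+a)$ record whether the path has an edge with exactly $a$ vertices behind it. So $d$ is supported on $\{-(s-1),\dots,s-1\}$, and $\zeta^{s-1}\hat d(\zeta)$ is a polynomial of degree at most $12$. Hence $d=0$, which completes Step~1.

\smallskip\noindent
\emph{Step 2: the periodic case.}
Let $k\ge2$ be the number of rotations of $C$ that preserve $\omega$. Any $L/k$ consecutive vertices of $C$ have weight $p=n/k$. Identify $T$ with $G-e_1$ through $\psi_1$. On each side of $e_1$ take the shortest arc of weight at least $s$ that starts at $e_1$, and let $R_1,R_2$ be the corresponding limbs of $T$. Without their last vertices the two arcs form an arc containing no marker, and such an arc has weight at most $p-s$. So $|R_1|+|R_2|\le p+s$.

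Call $w\in S$ \emph{small} if $\omega(w)\le n-p-3s+1$. For small $w$, let $F$ be the path formed by the edges of $P_w$ with at least $s$ vertices on each side. Its first edge has at most $2s-1$ vertices behind it. The edge $L/k$ steps further along $C$ thus has at least $n-\omega(w)-p-(2s-1)\ge s$ vertices ahead of it. So $F$ has at least $L/k$ interior vertices. By Observation~\ref{obs:big}, $F$ lies on $C$ both in $P_w$ and in $T=G-e_1$. Any $L/k$ consecutive interior vertices of $F$ therefore carry exactly $p$ vertices in both trees. Hence $A_w$ is not attached between the first and the last edge of $F$.

This has two consequences. First, $v_w\in R_1\cup R_2$, since otherwise the edges cutting off $R_1$ and $R_2$ would belong to $F$ and enclose $A_w$. Second, the rotation or reflection of $C$ that agrees with $\phi_w$ on $F$ preserves $\omega$ on a full period, and hence everywhere. It maps the slot of $w$ to $f$. So the small vertices have at most $2k$ slots, and there are at most $4k$ small vertices.

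If $k\ge3$, then every used vertex is small, since $n-p-3s+1\ge\frac{2n}3-20>s$. So $b\le4k$, which gives $k\ge5$, and also $b\le p+s$. Then $n=kp\ge5(b-7)$, contradicting \eqref{eq:basic}.

If $k=2$, then at least ten used vertices have weight at least $\frac n2-3s+2$, and there are at least two markers. Adding up the eighteen largest weights gives $n\ge2s+8(\frac n2-3s+2)+8$. So $3n\le22s-24\le130$, contradicting $n\ge44$.
\end{proof}

\subsection{Excluding branches of weight at least four}

\begin{Prop}\label{prop:five}
We have $s\le4$.
\end{Prop}

\begin{proof}
For each slot choose a used vertex $w$ that it belongs to. Give the slot the \emph{value} $s/2$ if $z_w$ is an unused marker, and $\frac13(\omega(w)+\omega(z_w)-2)$ otherwise. We claim that
\begin{equation}\label{eq:value}
n\ge b+(\text{sum of the values of all slots}).
\end{equation}
Indeed, an unused marker contributes $s/2$ at most twice to the right-hand side. Any other $x\in V(C)$ contributes at most $1$ to $b$, and it contributes $\frac13(\omega(x)-1)$ at most three times: once as $w$ and twice as a tail.

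By Lemmas~\ref{lem:two} and~\ref{lem:tails}, every slot is of one of the following kinds.
\begin{enumerate}
\item[(i)] The tail is an unused marker, and the value is $s/2$.
\item[(ii)] The tail is a used marker, and the value is at least $\frac{s-1}3$. There are at most four such slots.
\item[(iii)] The tail is not a marker, $w$ is inner, and the value is $\frac{\mu-2}3$. There are at most $\mu-1$ such slots.
\item[(iv)] The tail is not a marker, $\omega(w)+\omega(z_w)\ge9$, and the value is at least $\frac73$.
\end{enumerate}
Only slots of the first two kinds can be shared.

Let $s\ge8$. Then a slot belonging to $j$ used vertices has value at least $2j$, except that a slot of kind (ii) may fall short by $\frac53$. So $n\ge3b-\frac{20}3$, contradicting \eqref{eq:basic}.

Let $5\le s\le7$. Then $\sigma\ge b-2$ by Lemma~\ref{lem:fourier}. Compared with the value $\frac73$, the slots of kind (ii) fall short by at most $4$ in total. Those of kind (iii) fall short by at most $\max\{0,\frac13(\mu-1)(9-\mu)\}\le\frac{16}3$ in total. So
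\[
n\ge b+\tfrac73(b-2)-4-\tfrac{16}3=\tfrac{10}3b-14\ge3b-8 ,
\]
and equality must hold throughout. This requires $s=\mu=5$ and that no slot is of kind (i). Then at least $b-10\ge 8$ slots are of kind (iv). Each of them has $\omega(w)=5$, contradicting Lemma~\ref{lem:two}.
\end{proof}

From now on, $n_j$ denotes the number of vertices of $C$ of weight $j$.

\begin{Prop}\label{prop:fourw}
We have $s\le3$.
\end{Prop}

\begin{proof}
Suppose that $s=4$. As $|X|\ge8$, the edge from $y$ to $X$ is central as well. So $B_{z_w}\cong Y$ for every used $w$ that is not inner, and $\mu=4$. Let $m_j$ be the number of inner vertices of weight $j$. Then $m=m_1+m_2+m_3\le3$ and $m_2,m_3\le1$. Lemmas~\ref{lem:fourier} and~\ref{lem:two} give
\begin{equation}\label{eq:four1}
2n_4\ge b-2-m\qquad\text{and}\qquad n_1+n_2+n_3\ge b-2 .
\end{equation}

Let $w$ be inner. If $\omega(w)=2$, then $w$ and $z_w$ are two vertices of weight $2$. If $\omega(w)\in\{1,3\}$, then $w$ or $z_w$ has weight $3$. If $m_1=3$, the three slots have at least two tails, so $n_3\ge2$. If $m_1=2$ and $m_3=1$, then $y$ has one neighbor in $Y$, which carries two leaves. In that case the inner vertex of weight $3$ has a star centered at the root as its branch, while the tails of the other two inner vertices have paths rooted at an endpoint. So again $n_3\ge2$. In all cases
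\begin{equation}\label{eq:four2}
n_2\ge2m_2\qquad\text{and}\qquad n_3\ge m_1+m_3-1 .
\end{equation}
Therefore
\[
n=4n_4+(n_1+n_2+n_3)+n_2+2n_3\ge2(b-2-m)+(b-2)+2m-2=3b-8 .
\]
So all four inequalities in \eqref{eq:four1} and \eqref{eq:four2} are equalities. It follows that exactly two markers are used, that all non-markers of $C$ are used, and that every marker has branch $Y$. Moreover, $n_4\ge7$, $n_3\le2$ and $n_1=2n_4+1-m_2$.

Suppose that $m_2=1$. Since $m_1+m_3\ge1$ implies $n_3\ge1$, we must have $m_1+m_3=2$ and $n_3=1$. So all three vertices of $Y-y$ are of the form $v_w$, and $Y-y$ contains a limb of order $2$. If $Y-y$ contained two leaves of $T$, their deletions would give two non-isomorphic branches of weight $3$. So $Y$ is a path rooted at an endpoint, and $\Lf(G)=n_4+3$. Observation~\ref{obs:leaves} now gives $2n_4=n_1\le\Lf(T)\le n_4+6$, contradicting $n_4\ge7$.

Hence $m_2=n_2=0$ and $n_1=2n_4+1\ge15$. There are no five consecutive bare vertices. Otherwise the middle one would have $\nu_w(2)=4$, while a bare vertex next to a non-bare one has $\nu_w(2)\le2$, contrary to Lemma~\ref{lem:window}.

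The two used markers give two disjoint limbs of $T$ of order $4$, containing at most six leaves. For at least nine bare vertices $w$, the leaf $v_w$ lies outside both, and then both limbs are ends of $P_w$. So on each side of such a vertex $w$ there starts an arc of weight exactly $4$. This arc is a marker, or it consists of a bare vertex and a vertex of weight $3$. There are at most $2n_3\le4$ arcs of the second kind, and they are adjacent to at most eight vertices. So some bare vertex $w$ lies between two markers, and $\nu_w(3)=0$. By Lemma~\ref{lem:window}, every bare vertex is then adjacent to a marker. As $w$ is adjacent to two, $n_1\le2n_4-1$, a contradiction.
\end{proof}

\subsection{Reduction to sunshine graphs}

The central edges form a path in $T$, because they all lie on the path $C-w$ in $P_w$, and an edge between two central edges is central. We call the interior vertices of this path \emph{core vertices}. For a core vertex $q$, let $Y_q$ be the component containing $q$ after the central edges are deleted, rooted at $q$.

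For $w\in S$, the vertex $\phi_w^{-1}(q)$ lies on $C$ and is determined by the slot of $w$. Its branch is isomorphic to $Y_q$ unless $v_w\in Y_q-q$. Since $|Y_q|\le2s<b$, the exception does not occur for every $w$, so $|Y_q|\le s\leq 3$. Call an isomorphism type of rooted trees \emph{visible} if it is the type of some $Y_q$. A vertex of $C$ equals $\phi_w^{-1}(q)$ for at most two slots, one in each direction. This proves the following.

\begin{Obs}\label{obs:freq}
A visible type of order $j$ occurs at least $\frac12(\sigma-j+1)$ times as a branch of $G$.
\end{Obs}

\begin{Lemma}\label{lem:visible}
A type is visible if it has order $3$ and occurs as a branch of $G$, or if it occurs at least three times as a branch of $G$.
\end{Lemma}

\begin{proof}
For $w,x\in V(C)$, say that $w$ is \emph{far from} $x$ if $w\ne x$ and both arcs of $C-w-x$ have weight at least $6$. If such a vertex $w$ is used, then $q=\phi_w(x)$ is a core vertex, and $Y_q$ is $B_x$, possibly with $A_w$ attached. At most $13$ vertices of $C$ are not far from $x$, so at least five used vertices are. As $|Y_q|\le3$, the first claim follows.

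Now let $x_1,x_2,x_3$ have isomorphic branches of order at most $2$. Label them so that the heaviest arc of $C-x_1-x_2-x_3$ lies between $x_1$ and $x_3$. This arc has weight more than $10$. A vertex that is far from $x_2$, but from neither $x_1$ nor $x_3$, must lie on this arc, with weight at most $5$ on either side of it within the arc. There is at most one such vertex. So some used vertex $w$ is far from two of $x_1,x_2,x_3$, and $A_w$ is attached to at most one of the two branches.
\end{proof}

\begin{Prop}\label{prop:sun}
$G$ is a sunshine graph.
\end{Prop}

\begin{proof}
Otherwise $s=3$ and some branch is a path of order $3$ rooted at an endpoint. We have $n_1+n_2\ge b-2$ by Lemma~\ref{lem:two}. By Lemma~\ref{lem:visible} and Observation~\ref{obs:freq}, each type of order $3$ that occurs in $G$ occurs at least $\frac12(b-4)$ times. If both types occurred, then $n\ge3(b-4)+b-2>3b-8$. So all branches of order $3$ are such paths, and $n_3\ge\frac12(b-4)$.

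If $n_1\le2$, then $n\ge3n_3+2(b-2)-2\ge\frac72b-12$, contradicting \eqref{eq:basic}.

Suppose that $n_2\le2$. We have $\Lf(G)=n_2+n_3$, and bare used vertices correspond to leaves of $T$. By Observation~\ref{obs:leaves}, $b\le n_2+n_3+3$ if all used vertices are bare, and $b\le(n_2+n_3+2)+n_2+2$ otherwise. So $n_3\ge b-4-2n_2$, and $n\ge3n_3+(b-2)+n_2\ge4b-24$. This again contradicts \eqref{eq:basic}.

So by Lemma~\ref{lem:visible} there are visible types of orders $1$, $2$ and $3$. Hence there are consecutive core vertices $q_1,q_2,q_3$ with $|Y_{q_1}|\ne|Y_{q_3}|$. At most five vertices $v_w$ lie in $Y_{q_1}\cup Y_{q_2}\cup Y_{q_3}$. For all other $w\in S$, the vertex $\phi_w^{-1}(q_2)$ determines the slot, because the weights of its two neighbors reveal the direction. So the type of $Y_{q_2}$ occurs at least $\sigma-5\ge\frac\sigma2+3$ times. Together with Observation~\ref{obs:freq}, this gives
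\[
n=n_1+2n_2+3n_3\ge\tfrac\sigma2+(\sigma-1)+\tfrac32(\sigma-2)+3=3\sigma-1\ge3b-7,
\]
a contradiction.
\end{proof}

\subsection{Proof of the main theorem}

We now know that $G$ is a sunshine graph with $s\le3$. The first two paragraphs below follow the opening steps of \cite[Section~3]{BF}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each card $G-w$ with $w\in S$ consists of a caterpillar and isolated vertices. If $T$ were not a caterpillar, it would contain the spider with three legs of length $2$, and every $v_w$ would be one of its seven vertices. So $T$ is a caterpillar. Let $D$ be the path formed by its non-leaves. If $w\in S$ is not bare, then $A_w$ is a star with center $v_w$, so $v_w$ is an endpoint of $D$. Hence at most two used vertices are not bare. Also, at most two leaves of $T$ have a neighbor of degree $2$.

So at least $14$ used vertices $w$ are \emph{ordinary}, meaning that $v_w$ is a leaf whose neighbor has degree at least $3$. For such $w$, the non-leaves of $T-v_w$ form $D$, while the non-leaves of $P_w$ form the path $C-w$ without its bare endpoints. So $\phi_w(C-w)$ is $D$ extended by a leaf at $\varepsilon=L-1-|D|$ of its two endpoints. There is a set $W$ of seven ordinary vertices that extend the same endpoints. Number the vertices of the extended path $1,\dots,L-1$. Let $t(j)-1$ be the number of leaves of $T$ that are off the path and adjacent to vertex $j$, and put $t(0)=1$. The function $t$ on $\Z_L$ does not depend on which leaves extend $D$, and its values sum to $n+1$.

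For each $w\in W$ we obtain an isomorphism $g_w$ from the cycle $\Z_L$ to $C$ with
\[
g_w(0)=w\qquad\text{and}\qquad \omega\circ g_w=t-\delta_{a_w},
\]
where $a_w$ is the number of the neighbor of $v_w$ and $\delta_a$ is the indicator function of $a$. In particular $t\le4$. Four of the maps $g_w$ run around $C$ in the same direction, say those of $w_1,\dots,w_4$. Write $a_i=a_{w_i}$. The four functions $t-\delta_{a_i}$ are translates of $t-\delta_{a_1}$ by distinct amounts $d_1=0,d_2,d_3,d_4$.

\smallskip\noindent
\emph{The function $t$ is periodic.}
Suppose that two of the $a_i$ are equal. Then a nontrivial rotation preserves $\omega$. It preserves every difference $\delta_{a_w}-\delta_{a_{w'}}$ with $w,w'\in W$, so all these differences vanish. Then seven leaves of $T$ have a common neighbor, which is impossible as $t\le4$. So the $a_i$ are distinct.

Regard $t$ as an element of $\Z[\xi]/(\xi^L-1)$. Then $t-\xi^{a_i}=\xi^{d_i}(t-\xi^{a_1})$, that is,
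\[
(1-\xi^{d_i})\,t=\xi^{a_i}-\xi^{a_1+d_i}.
\]
For distinct $i,j\in\{2,3,4\}$, computing $(1-\xi^{d_i})(1-\xi^{d_j})t$ in two ways gives
\[
\xi^{a_i}+\xi^{a_1+d_j}+\xi^{a_j+d_i}=\xi^{a_j}+\xi^{a_1+d_i}+\xi^{a_i+d_j}.
\]
As $a_i\ne a_j$ and $d_j\ne0$, we must have $a_i=a_1+d_i$. Hence $(1-\xi^{d_i})t=0$. So the number $k$ of rotations preserving $t$ is at least $4$. Let $p=(n+1)/k$ be the sum of $t$ over one period.

\smallskip\noindent
\emph{The period is short.}
The core vertices form an interval $I$ of the extended path. At most $5+4$ vertices of $T$ lie beyond the outermost central edge at either end. So the sum of $t$ over $I$ is at least $n-18\ge\frac{n+1}2\ge2p$, and $I$ contains two disjoint periods.

Let $w$ be any used vertex. On the central edges, $\phi_w^{-1}$ agrees with $g_{w_1}\circ\gamma$ for some rotation or reflection $\gamma$ of $\Z_L$. Then $(t-\delta_{a_1})\circ\gamma$ agrees with $t$ on all but at most one point of $I$. So $t\circ\gamma-t$ is nonzero on at most two points of $I$. This function is periodic and sums to zero over each period, so if it were nonzero it would be nonzero on four points of $I$. Hence $\gamma$ preserves $t$. As $\gamma$ determines the slot of $w$, we get $\sigma\le2k$. By Lemma~\ref{lem:fourier}, $b\le2k+2$. So $kp=n+1\le3b-7\le6k-1$, and $p\le5$.

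\smallskip\noindent
\emph{The period is $(1,1,3)$.}
Let $r\ge1$ be the number of entries $1$ in a period of $t$, and let $\lambda\ge1$ be the sum of $t-1$ over a period. Then $p\ge r+\lambda+1$. The graph $G$ has at most $rk+1$ bare vertices, and $T$ has $\lambda k+\varepsilon$ leaves. As at most two used vertices are not bare,
\[
b\le\min\{rk+3,\ \lambda k+\varepsilon+2\}.
\]
If $p=3$, then the period is $(1,2)$ and $\varepsilon=0$, so $b\le k+2=\frac{n+7}3$. If $p\ge4$ and $\min\{r,\lambda\}=1$, then $b\le k+4$, so $n\ge4b-17$. Both contradict \eqref{eq:basic}. Hence $r=\lambda=2$ and $p=5$, and the period is $(1,1,3)$ up to rotation.

So $t$ is the weight function of $U_k$. The tree $T$ is $U_k$ minus a vertex of degree $2$, and $G$ is $U_k$ minus a leaf. Thus $T\cong T_k$ and $G\cong G_k$. The value of $b(T_k,G_k)$ is computed in Observation~\ref{obs:families} below.
\end{proof}

\section{Adversary recognition for trees}\label{sec:rec}

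We first check that both values in Theorem~\ref{thm:main} are attained. Let $U'_k$ be the cycle of length $2k$ with one leaf attached to every second vertex. Let $T'_k$ and $G'_k$ be obtained from $U'_k$ by deleting a vertex of degree $2$ and a leaf, respectively. They have $n=3k-1$ vertices. We claim no novelty for these examples: the first family is that of \cite{BBF}, and for other examples of this kind see \cite{Francalanza,Brown,BF}.

\begin{Obs}\label{obs:families}
For $k\ge3$ we have $b(T_k,G_k)=2k$ and $b(T'_k,G'_k)\ge k+2$.
\end{Obs}

\begin{proof}
Write $T_k=U_k-u$ and $G_k=U_k-\ell$. Every automorphism $\gamma$ of $U_k$ gives $T_k-\gamma(\ell)\cong G_k-\gamma^{-1}(u)$. The cycle of $U_k$ has $2k$ symmetries that preserve the weights. No two of them agree on a vertex of degree $2$, and exactly two map the neighbor of $\ell$ to any given vertex of degree $4$. So we can extend them to automorphisms for which both the vertices $\gamma(\ell)$ and the vertices $\gamma^{-1}(u)$ are distinct. This gives $2k$ common cards.

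The graph $G_k$ has only $2k$ bare vertices. For every other vertex $w$ of its cycle, $G_k-B_w$ has two leaves with a neighbor of degree $2$. The tree $T_k$ has no such leaf, and deleting a limb of order $2$ or $3$ creates at most one. So there are no further common cards.

In the same way, the $k$ rotations of $U'_k$ give $k$ connected common cards of $T'_k$ and $G'_k$. Let $H$ be the path on $2k-2$ vertices with a leaf attached to every second vertex. The non-leaves of $T'_k$ form a path, and deleting either of its endpoints gives $H\cup K_1$. So does deleting from $G'_k$ either of the two cycle vertices at distance $2$ from the vertex that lost its leaf. This gives two more common cards.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conj}]
For $n\ge44$ we have
\[
\Bigl\lfloor\frac{2(n+1)}5\Bigr\rfloor\ge\frac{2n-2}5>\frac{n+7}3,
\]
so Theorem~\ref{thm:main} implies Conjecture~\ref{con:pair}. A tree thus shares at most $\frac25(n+1)<\lfloor\frac n2\rfloor+2$ cards with a connected non-tree. By Theorem~\ref{thm:myrvold}, it shares at most $\lfloor\frac n2\rfloor+1$ cards with a disconnected graph. This proves Conjecture~\ref{con:rec}.
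\end{proof}

\section{Discussion}

Some lower bound on $n$ is needed in both conjectures. The pair $(T'_{14},G'_{14})$ has $41$ vertices and at least $16=\lfloor\frac25\cdot42\rfloor$ common cards, so the statement of Conjecture~\ref{con:pair} fails for $n=41$. The $4$-cycle with one pendant edge shares four cards with the tree on five vertices of maximum degree $3$, so the statement of Conjecture~\ref{con:rec} fails for $n=5$. We have not determined the least valid threshold for either statement.

For $n\ge44$, Theorem~\ref{thm:main} and Observation~\ref{obs:families} give the exact maximum of $b(T,G)$ whenever $n+1$ is divisible by $3$ or $5$. It equals $\frac25(n+1)$ if $5$ divides $n+1$, and $\frac{n+7}3$ for the other multiples of $3$. In both cases the examples come from a periodic graph on $n+1$ vertices. This suggests that for the remaining $n$ the answer depends on the divisors of the integers just above $n$.

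\begin{Q}
What is the maximum number of common cards of a tree and a connected non-tree on $n$ vertices when $n+1$ is coprime to $15$?
\end{Q}

\end{document}
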